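\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\La}{\Lambda}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Scaling relations and a lower bound on the susceptibility exponent
in the two dimensional random bond Potts ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the self-dual random bond Potts ferromagnet on the square lattice, with any
$q\ge1$ and any nonzero strength of disorder, we prove that the critical
exponents obey $\eta\le1$, $\delta=(4-\eta)/\eta$, $\gamma\ge1$ and, if $\eta>0$,
$\gamma\ge2-\eta$. For $q=3$ the last bound excludes a weak universality in which
$\eta$ stays fixed while $\gamma$ grows continuously from its undisordered value.
\end{abstract}
\maketitle

Quenched disorder is expected to change the critical exponents of a ferromagnet
when the specific heat exponent $\alpha_p$ of the pure system is positive
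\cite{HAR}. The three-state Potts model in two dimensions, with $\alpha_p=1/3$,
$\gamma_p=13/9$ and $\eta_p=4/15$ \cite{WU}, is the standard test case.

The rigorous counterpart of this criterion is the bound $\nu\ge2/d$ of Chayes,
Chayes, Fisher and Spencer \cite{CCFS}. It concerns a correlation length defined
by finite-size events, which the same authors related to the intrinsic length for
Ising ferromagnets \cite{CCFS2}. It makes no statement about the susceptibility.

Kim \cite{KIM} measured $\eta$ and $\gamma$ in the self-dual three-state model. He
found $\eta$ unchanged by disorder and $\gamma$ rising continuously from
$\gamma_p$, and concluded that the intrinsic correlation length violates the
bound. Perturbation theory \cite{LUD,DPP} and later numerical work \cite{PIC,CJ}
point instead to a single random fixed point with $\nu$ close to 1; the
perturbative estimate of $\eta$ is 0.269. Neither picture rests on a proof.

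Much less is known rigorously. The energy density is continuous for all $q$
\cite{AW}. Chayes and Shtengel \cite{CS} deduced that at the self-dual point the
magnetization vanishes, the susceptibility is infinite, and the correlation
function obeys a lower bound corresponding to $\eta\le2$. Recently Su and Sun
\cite{SS} found the length at which weak disorder rounds the transition for
$q>4$. Scaling relations have been proved for percolation \cite{KES} and for the
pure model with $q\le4$ \cite{DM}. Those proofs need crossing estimates that hold
at every scale for every boundary condition. With disorder and $q>4$ such
estimates are listed as open in Ref.~\cite{SS}. We know of no published proof of a
scaling relation, or of a bound on $\gamma$, for the disordered model with $q>2$.

In this Letter we prove both, for every $q\ge1$. We first show, with no scaling
hypothesis, that a single function governs the correlation function, the
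finite-size susceptibility and the critical isotherm. We then obtain
$\gamma\ge2-\eta$ for $\eta>0$. This inequality involves exactly the two
quantities measured in Ref.~\cite{KIM}, and no correlation length. The proofs need
crossing estimates only in the plane and on the torus, where they follow from
duality and a theorem of K\"ohler-Schindler and Tassion \cite{KST}.

The model is defined on the square lattice by
\begin{equation}
H=-\sum_{e=\langle x,y\rangle}J_e\,\delta_{\sigma_x\sigma_y},\qquad
\sigma_x\in\{1,\dots,q\},
\end{equation}
with independent, identically distributed, nonconstant couplings
$J_e\in(0,\infty)$. Put $v_e=e^{\beta J_e}-1$. We assume self-duality \cite{KD}:
at some $\beta=\beta_c$ the variables $v_e$ and $q/v_e$ have the same law $\mu$.
In Ref.~\cite{KIM} the couplings take two values $J,J'$ with equal probability,
and $(e^{\beta_cJ}-1)(e^{\beta_cJ'}-1)=q$.

We use the random cluster representation \cite{GRI}, in which a set $\omega$ of
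open edges with $k(\omega)$ clusters has weight
$q^{k(\omega)}\prod_{e\in\omega}v_e$. For integer $q$ the probability that $x$ and
$y$ are joined ($x\lr y$), multiplied by $1-1/q$, equals
$\langle\delta_{\sigma_x\sigma_y}\rangle-1/q$. Any real $q\ge1$ is allowed.

Let $|x|$ be the maximum norm, $\La_n=\{|x|\le n\}$ and
$\partial\La_n=\{|x|=n\}$. The free and wired measures on $\La_n$ are $\phi^0_n$
and $\phi^1_n$. Their averages $\E$ over the couplings are $P^0_n$ and $P^1_n$,
with limits $P^0$ and $P^1$. The averaged measure on the $L\times L$ torus is
$P_T$. We use the same symbols for expectations, and $\beta=\beta_c$ unless a
subscript says otherwise. Constants $c,C>0$ depend only on $q$, and $f\asymp g$
means $cg\le f\le Cg$.

Three standard facts hold at fixed couplings \cite{GRI}. Increasing events are
positively correlated. Their probabilities grow with each $v_e$. Given the edges
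outside a subgraph, the law inside lies between the free and the wired one. The
first two facts and the Harris inequality for independent variables show that the
averaged measures are positively correlated too \cite{CS}.

The observables are
\begin{gather}
\tau_\beta(x)=P^0_\beta(0\lr x),\qquad \chi(\beta)=\sum_x\tau_\beta(x),\qquad
\chi_L=\sum_xP_T(0\lr x),\\
1/\xi(\beta)=-\lim_{n\to\infty}n^{-1}\ln\tau_\beta((n,0)),\qquad
M(\beta)=P^1_\beta(0\lr\infty),
\end{gather}
and the averaged magnetization $m(h)$ at $\beta_c$ when $\beta H$ is supplemented
by $-h\sum_x\delta_{\sigma_x1}$. With $\beta_\pm=\beta_c(1\pm t)$, the exponents
are defined by
\begin{gather}
\chi_L=L^{2-\eta+o(1)},\qquad m(h)=h^{1/\delta+o(1)},\nonumber\\
\chi(\beta_-)=t^{-\gamma+o(1)},\qquad \xi(\beta_-)=t^{-\nu+o(1)},\qquad
M(\beta_+)=t^{\beta_m+o(1)}.
\end{gather}
A relation between exponents is asserted whenever those in it exist. The numbered
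estimates below do not assume that they do. The basic quantity is the wired arm
probability
\begin{equation}
\pi(r,R)=P^1_R(\La_r\lr\partial\La_R),\qquad \pi(R)=\pi(0,R),\qquad
V(R)=R^2\pi(R).
\end{equation}
It increases with $r$ and decreases with $R$.

\medskip\noindent\textbf{Theorem 1.} \emph{There is $\epsilon=\epsilon(q)>0$ such
that, for $x\ne0$ and $1\le r\le L$,}
\begin{gather}
\tau_{\beta_c}(x)\asymp\pi(|x|)^2,\qquad \chi_L\asymp L^2\pi(L)^2,\qquad
m\big(\epsilon/V(L)\big)\asymp\pi(L),\label{eq:hyper}\\
\pi(L)\ge c\,(r/L)^{1/2}\,\pi(r).\label{eq:sqrt}
\end{gather}
\emph{Hence, if $\eta$ exists, then $0\le\eta\le1$, and $\delta$ exists and equals
$(4-\eta)/\eta$.}
\medskip

We begin the proof with the dependence on one coupling. As a function of $v_e$ the
partition function is proportional to $1+v_e/\kappa_e$, where $\kappa_e\in[1,q]$
depends only on the other couplings. The edge is open with probability
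$u_{\kappa_e}(v_e)$, where $u_\kappa(v)=v/(v+\kappa)$. Let
$g(v)=\mathrm{sign}(v-\sqrt q)$. Self-duality gives $\int g\,d\mu=0$, so
\begin{equation}
D=\min_{1\le\kappa\le q}\int g\,u_\kappa\,d\mu
 =\min_{1\le\kappa\le q}\int|u_\kappa(v)-u_\kappa(\sqrt q)|\,d\mu
\label{eq:D}
\end{equation}
lies in $(0,1)$. It measures the strength of the disorder. For $|s|\le1/2$,
replace $\mu$ by $\mu_s=(1+sg)\mu$ on the at most $12n^2$ edges of $\La_n$. The
resulting density $\rho_s$ satisfies
\begin{equation}
\E\rho_s^2\le e^{12n^2s^2},\qquad \E\rho_s^{-1}\le e^{24n^2s^2}.
\label{eq:rho}
\end{equation}

The Aizenman--Wehr argument \cite{AW} shows that $P^0=P^1$. We give it in a form
that covers all our laws $\mu$. The logarithm $G$ of the ratio of the wired to the
free partition function on $\La_n$ lies in $[-8n\ln q,0]$. As a function of $v_e$
it equals $\int u_\kappa(v_e)\,d\kappa/\kappa$ plus a constant, the integral
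running from the wired value of $\kappa_e$ up to the free one. By monotonicity in
the volume, this interval is at least as long as its infinite volume limit, whose
length we call $\Delta_e$. Since $\Delta_e$ does not depend on $v_e$,
Eq.~(\ref{eq:D}) gives
\begin{equation}
\frac{d}{ds}\E[\rho_sG]\ge\frac Dq\,\E\Big[\rho_s\sum_{e\subset\La_n}\Delta_e\Big].
\end{equation}
Suppose $\Delta=\E\Delta_e>0$. By the ergodic theorem the sum exceeds
$4\Delta n^2$ with probability tending to one. By Eq.~(\ref{eq:rho}) and the
Schwarz inequality this remains true under $\rho_s$, uniformly in
$0\le s\le A/n$, for any fixed $A$. Integration over $s$ gives
$8n\ln q\ge2AD\Delta n/q$ for large $n$, which is false for large $A$. So
$\Delta=0$. The free and wired limits are ordered and have equal edge marginals,
so they coincide. We write $P$ for their average; it is self-dual.

We use the following theorem \cite{KST}. For each $\lambda\ge1$ there is an
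increasing homeomorphism $\psi_\lambda$ of $[0,1]$ with this property. For every
positively correlated bond percolation measure invariant under the symmetries of
$\mathbb Z^2$, and every $n\ge1$, the probabilities of crossing a
$2\lambda n\times2n$ rectangle the long way and the short way satisfy
$p_{\rm long}\ge\psi_\lambda(p_{\rm short})$.

Under $P$ an $(n+1)\times n$ rectangle is crossed the long way with probability
$1/2$, by duality. On the torus, Euler's formula shows that the dual configuration
has density at most $q^2$ with respect to the measure with weights $q/v_e$, as in
Ref.~\cite{BD}. The corresponding probability under $P_T$ is therefore at least
$1/(1+q^2)$. The theorem applies to $P$ and to the periodic extension of $P_T$.
Let $O_r$ be the event that an open circuit in $\{r\le|x|\le2r\}$ surrounds the
origin. Four long crossings make such a circuit, so
\begin{equation}
P(O_r)\ge c,\qquad P_T(O_r)\ge c\quad(L\ge8r),\qquad \pi(r,32r)\ge c.
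\label{eq:rsw}
\end{equation}
Bounded scales cause no difficulty, here or below, because each edge is open with
probability at least $u_q(\sqrt q)/2$.

Two comparisons with wired boxes will be used repeatedly. Let $P'$ be any of our
averaged measures at $\beta_c$. First, take disjoint boxes $x_i+\La_{r_i}$ in its
graph. Wiring them gives an upper bound, and their couplings are independent. Thus
\begin{equation}
P'\big(x_i\lr x_i+\partial\La_{r_i}\ \text{for all }i\big)\le\prod_i\pi(r_i).
\label{eq:prod}
\end{equation}

Second, suppose the graph contains $\La_{2r}$. On $O_r$ let $\Gamma$ be the
outermost circuit and $K_\Gamma$ the set of sites joined to it. In a wired box let
$K_0$ be the set of sites joined to the boundary. Given $\Gamma$ and the edges
outside it, the law inside is wired and dominates $\phi^1_{2r}$. Let
$F\subset O_r$ be an increasing event determined by $\Gamma$ and the edges outside
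it, and let $\mathcal N$ be an increasing family of subsets of $\La_r$. Then
\begin{equation}
P'(F,\ K_\Gamma\cap\La_r\in\mathcal N)\ge
P'(F)\,P^1_{2r}(K_0\cap\La_r\in\mathcal N).
\label{eq:circ}
\end{equation}
Indeed, this holds at fixed couplings, and both factors on the right increase with
the couplings, so the Harris inequality applies.

Take $P'=P^1_R$ and $r=j$, and let $F$ be the event that $O_j$ occurs and
$\Gamma\lr\partial\La_R$. It contains $O_j\cap\{\La_j\lr\partial\La_R\}$, so its
probability is at least $c\pi(j,R)$. Hence
\begin{equation}
\pi(k,R)\ge c\,\pi(k,2j)\,\pi(j,R),\qquad k\le j,\quad 2\le2j\le R.
\label{eq:glue}
\end{equation}
With $R=4j$ this gives $\pi(k,4j)\ge c\pi(k,2j)$. In particular, changing $R$ by a
bounded factor changes $\pi(R)$ by a bounded factor. We use this without further
comment.

To prove Eq.~(\ref{eq:sqrt}) it suffices, by Eq.~(\ref{eq:glue}), to show that
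\begin{equation}
\pi(k,R)\ge c\,(k/R)^{1/2},\qquad 4\le k\le R.
\label{eq:two}
\end{equation}
We adapt the usual two-arm argument. Let $j$ be the largest integer with
$\pi(j,R)\le1/4$, or $j=0$ if there is none. If $j<16k$, then
Eqs.~(\ref{eq:rsw}) and (\ref{eq:glue}) give $\pi(k,R)\ge c$. So let $j\ge16k$.

With $P$-probability at least $1/2$, no open path joins $\La_j$ to
$\partial\La_R$, and no dual path joins the same sets shifted by
$(\frac12,\frac12)$. Then a dual circuit and an open circuit both surround the
origin. Between them runs a closed interface, with an open path along one side and
a dual path along the other. It encloses $\La_{j-1}$ and lies within distance
$R+1$ of the origin, so it crosses the positive horizontal axis. Let $z$ be the
nearest site to the crossing point among $(ik,0)$, $i=0,1,\dots$. An open path and
a dual path then both run from within distance $k-1$ of $z$ to distance $j+1$ from
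it.

These two events are negatively correlated, and each has probability at most
$\pi(k,j)$. There are at most $CR/k$ possible sites $z$, so
$\pi(k,j)^2\ge ck/R$. Finally $\pi(k,2j+2)\ge c\pi(k,j)$ and $\pi(j+1,R)>1/4$.
Equation~(\ref{eq:two}) follows by Eq.~(\ref{eq:glue}) if $2j+2\le R$, and by
monotonicity otherwise.

The first two relations in Eq.~(\ref{eq:hyper}) now follow. By
Eq.~(\ref{eq:prod}), $0\lr x$ has probability at most $C\pi(|x|)^2$ in the plane
and on the torus. For $x,y\in\La_r$, positive correlation gives
$P^1_{2r}(x,y\in K_0)\ge\pi(3r)^2$. Equation~(\ref{eq:circ}) with $F=O_r$ and
$r=|x|$ then gives the matching lower bound, for $|x|\le L/8$ in the case of the
torus. Summing over $x$, with $\pi(k)^2\le C(L/k)\pi(L)^2$, we obtain
\begin{equation}
\chi_L\asymp\sum_{x\in\La_L}\tau_{\beta_c}(x)\asymp L^2\pi(L)^2,\qquad
\chi_L\ge c\,(L/r)\,\chi_r\quad(r\le L).
\label{eq:chiL}
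\end{equation}

Next we bound cluster sizes, by a variant of the moment method of percolation
theory \cite{BCKS}. In the wired box $\La_L$ let $S=\sum_{K\ne K_0}|K|^2$, the sum
running over clusters. We claim that for all $n\ge1$
\begin{equation}
P^1_L(|K_0|^n)\le[CV(L)]^n\,n^{n/2},\qquad P^1_L(S^n)\le[CV(L)]^{2n}(2n)^n.
\label{eq:mom}
\end{equation}
Write either moment as a sum of probabilities over sites $x_1,\dots,x_p$, with
$p=n$ or $2n$. Let $d_i-1$ be the distance from $x_i$ to
$\partial\La_L\cup\{x_j:j\ne i\}$. In each term $x_i$ is joined to the boundary or
to a partner, and hence to distance $d_i-1$. The boxes of radii
$\lfloor d_i/2\rfloor-1$ about the sites with $d_i\ge4$ are disjoint. By
Eqs.~(\ref{eq:prod}) and (\ref{eq:sqrt}) the term is at most
$\prod_iC\pi(L)(3L/d_i)^{1/2}$.

Fix the set $I$ of indices whose distance is attained at the boundary ($2^p$
choices), and fix the sites with these indices. For $i\notin I$ we have
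$d_i=\min(d_i^-,d_i^+)$. Here $d_i^--1$ is the distance to
$\{x_j:j\in I\text{ or }j<i\}$, and $d_i^+-1$ is the distance to
$\{x_j:j\in I\text{ or }j>i\}$; we put $d_i^\pm=3L$ if the set is empty. Since
$d_i^\pm\le3L$,
\begin{equation}
\prod_{i\notin I}\Big(\frac{3L}{d_i}\Big)^{1/2}\le
\frac12\prod_{i\notin I}\frac{3L}{d_i^-}+\frac12\prod_{i\notin I}\frac{3L}{d_i^+}.
\end{equation}
Each product on the right can be summed one site at a time. For a set $U$ of at
most $p$ sites,
\begin{equation}
\sum_{x\in\La_L}\frac{3L}{1+{\rm dist}(x,U)}\le CL^2\sqrt p,
\end{equation}
as one sees by treating separately the sites within distance $L/\sqrt p$ of $U$.
Each index in $I$ then contributes
$\sum_x[3L/(1+{\rm dist}(x,\partial\La_L))]^{1/2}\le CL^2$. This proves
Eq.~(\ref{eq:mom}).

It follows that a circuit produces a heavy cluster. Under $P^1_{2r}$ the variable
$|K_0\cap\La_r|$ has mean at least $|\La_r|\pi(3r)\ge cV(r)$ and second moment at
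most $CV(r)^2$. By the Paley--Zygmund inequality it exceeds $c_1V(r)$ with
probability at least $c$, for some $c_1=c_1(q)>0$. Let $B_r$ be the increasing
event that the open edges of $\La_{2r}$ form a cluster of at least $c_1V(r)$
sites. Equation~(\ref{eq:circ}) gives
\begin{equation}
P'(B_r)\ge c\,P'(O_r).
\label{eq:heavy}
\end{equation}

We turn to the isotherm. The field amounts to joining each site to a ghost site,
wired to the boundary, by an edge of weight $e^h-1$. Then $m(h)$ is the averaged
probability that the origin is joined to the ghost, in the limit of large wired
boxes. A cluster $K\ne K_0$ has weight $q-1+e^{h|K|}$, the cluster $K_0$ has
weight $e^{h|K_0|}$, and $K$ is joined to the ghost with probability
\begin{equation}
\theta(|K|)=\frac{e^{h|K|}-1}{e^{h|K|}+q-1},\qquad
\frac{1-e^{-h|K|}}q\le\theta(|K|)\le h|K|.
\end{equation}
Let $h=\epsilon/V(L)$. By Eqs.~(\ref{eq:rsw}) and (\ref{eq:heavy}), $P(B_L)\ge c$.
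By translation invariance the cluster of the origin therefore has at least
$c_1V(L)$ sites with probability at least $cV(L)/L^2=c\pi(L)$. The field only
increases this probability, so $m(h)\ge c\pi(L)\theta(c_1V(L))\ge c\pi(L)$ once
$\epsilon$ is fixed.

For the upper bound, work in the wired box $\La_L$. The law of the lattice edges
in the field has density proportional to
\begin{equation}
W=e^{(1-1/q)h|K_0|}\prod_{K\ne K_0}e^{-h|K|/q}\,\frac{q-1+e^{h|K|}}q
\end{equation}
with respect to $\phi^1_L$. Each factor of the product is the exponential moment
of a centered Bernoulli variable. It lies between $1$ and $e^{h^2|K|^2/8}$, by the
inequalities of Jensen and Hoeffding. So $1\le W\le e^Y$, where $Y=h|K_0|+h^2S$.
Given the lattice edges, the expected number of sites joined to the ghost is at
most $Y/h$. By monotonicity in the boundary condition,
\begin{equation}
|\La_L|\,m(h)\le h^{-1}P^1_L(Ye^Y)\le h^{-1}P^1_L(e^{2Y}).
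\end{equation}
By the Schwarz inequality and Eq.~(\ref{eq:mom}), the last expectation is at most
$C$ when $\epsilon=\epsilon(q)$ is small. Thus $m(h)\le C\pi(L)$.

If $\eta$ exists, then $\pi(L)=L^{-\eta/2+o(1)}$, and Eq.~(\ref{eq:sqrt}) gives
$\eta\le1$. At $h=\epsilon/V(L)=L^{-2+\eta/2+o(1)}$ we have
$m=L^{-\eta/2+o(1)}$. Since $m$ increases with $h$, this gives
$\delta=(4-\eta)/\eta$ and completes the proof of Theorem~1.

The behavior away from $\beta_c$ is controlled by critical systems of size
\begin{equation}
\ell=\lfloor D/(2qt)\rfloor,\qquad 0<t\le D/(2q).
\end{equation}
We allow $\chi(\beta_-)$ and $\xi=\xi(\beta_-)$ to be infinite, in which case the
lower bounds on them are trivial.

\medskip\noindent\textbf{Theorem 2.} \emph{There is $a=a(q)>0$ such that}
\begin{equation}
\chi(\beta_-)\ge c\,\chi_r\quad\text{\emph{whenever}}\quad r\le\ell
\quad\text{\emph{and}}\quad\chi_\ell/\ell^2\le a\,\chi_r/r^2.
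\label{eq:main}
\end{equation}
\emph{Moreover}
\begin{gather}
M(\beta_+)\le C\chi_\ell^{1/2}/\ell,\label{eq:M}\\
\chi(\beta_-)\le C\chi_L\quad\text{\emph{for}}\quad
L=\lceil C(1+\xi)\ln(2+\xi)\rceil,\label{eq:fisher}\\
\limsup_{t\to0}\frac{\ln\chi(\beta_-)}{\ln(1/t)}\ge1,\qquad
\limsup_{t\to0}\frac{\ln\xi}{\ln(1/t)}\ge1.\label{eq:one}
\end{gather}
\emph{Hence $\gamma\ge1$, $\nu\ge1$, $2\beta_m\ge\eta$ and $\gamma\le\nu(2-\eta)$.
If $\eta>0$, then $\chi(\beta_-)\ge t^{-(2-\eta)+o(1)}$, so that}
\begin{equation}
\gamma\ge2-\eta,\qquad 2\beta_m+\gamma\ge2.
\label{eq:ine}
\end{equation}

The first step converts a change of temperature into a change of the law of the
couplings, replacing one edge at a time as in Refs.~\cite{BER,ACCN}. For
$\beta\ge\beta_c/2$,
\begin{equation}
0\le\partial_\beta u_\kappa(e^{\beta J}-1)\le qJe^{-\beta J}\le q/\beta_c.
\end{equation}
So passing from $\beta_c$ to $\beta_\pm$ changes the mean of $u_\kappa(v_e)$ by at
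most $qt$. By Eq.~(\ref{eq:D}), passing from $\mu$ to $\mu_{\pm s}$ with $s=qt/D$
changes it by at least $qt$, in the same direction.

At fixed couplings, the expectation of an increasing function $f$ has the form
$f_0+(f_1-f_0)u_{\kappa_e}(v_e)$. Here $f_0\le f_1$ are the expectations given
that $e$ is closed or open, and none of $f_0,f_1,\kappa_e$ depends on $v_e$.
Replacing the edges of $\La_\ell$ in turn, we find
\begin{equation}
P^0_{\ell,\beta_-}(f)\ge\E[\rho_{-s}\,\phi^0_\ell(f)],\qquad
P^1_{\ell,\beta_+}(f)\le\E[\rho_s\,\phi^1_\ell(f)].
\end{equation}
Since $s\le1/(2\ell)$, the tilt has a bounded cost; this is the idea of
Ref.~\cite{CCFS}. For an increasing event $F$ and an increasing $f\ge0$,
Eq.~(\ref{eq:rho}) and the Schwarz inequality give
\begin{equation}
P^0_{\ell,\beta_-}(F)\ge e^{-6}P^0_\ell(F)^2,\qquad
P^1_{\ell,\beta_+}(f)\le e^{3/2}P^1_\ell(f^2)^{1/2}.
\label{eq:shift}
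\end{equation}
The choice $f=|K_0|$ yields $|\La_\ell|M(\beta_+)\le CV(\ell)$, by
Eq.~(\ref{eq:mom}). This proves Eq.~(\ref{eq:M}).

A lower bound on $\chi$ needs free boundary conditions. Let $F$ be an increasing
event determined by the clusters of the sites in a set $U\subset\La_R$. Let $P'$
be a free or wired measure on a box containing $\La_R$. Then
\begin{equation}
P'(F)\le P^0_R(F)+P'(U\lr\partial\La_R).
\label{eq:free}
\end{equation}
To see this, reveal the set of sites joined to $\partial\La_R$. If it misses $U$,
the rest of $\La_R$ contains the clusters of $U$. It carries a free measure, which
is dominated by $\phi^0_R$.

Now let $r$ be as in Eq.~(\ref{eq:main}). By Eq.~(\ref{eq:chiL}),
$\pi(\ell)\le C\sqrt a\,\pi(r)$. For small $a$ this forces $\ell\ge4r$, and
Eq.~(\ref{eq:glue}) gives $\pi(2r,\ell)\le C\sqrt a$. Apply Eq.~(\ref{eq:free}) to
$P^1_\ell$, with $U=\La_{2r}$. For $a$ small enough,
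\begin{equation}
P^0_\ell(O_r)\ge P(O_r)-\pi(2r,\ell)\ge c.
\end{equation}
Thus the decay of critical correlations between the scales $r$ and $\ell$ itself
supplies a circuit under free boundary conditions. By Eqs.~(\ref{eq:heavy}) and
(\ref{eq:shift}), $P^0_{\ell,\beta_-}(B_r)\ge c$. The infinite volume free measure
dominates the finite one, so
\begin{equation}
|\La_{2r}|\,\chi(\beta_-)\ge\sum_{x,y\in\La_{2r}}P^0_{\ell,\beta_-}(x\lr y)
\ge c\,V(r)^2.
\end{equation}
Since $V(r)^2/r^2\asymp\chi_r$, this is Eq.~(\ref{eq:main}). If $\eta>0$, then
$r=\lfloor\ell^{1-b}\rfloor$ is admissible for every fixed $b\in(0,1)$ and all
small $t$. Letting $b\to0$ gives $\chi(\beta_-)\ge t^{-(2-\eta)+o(1)}$.

Positive correlation gives $\tau_\beta(x+y)\ge\tau_\beta(x)\tau_\beta(y)$. So the
limit defining $\xi$ exists, and $\tau_{\beta_-}((n,0))\le e^{-n/\xi}$. Combining
$x$ with its mirror image in an axis gives $\tau_{\beta_-}(x)\le e^{-|x|/\xi}$.
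With $L$ as in Eq.~(\ref{eq:fisher}), the sites with $|x|>L$ contribute at most 1
to $\chi(\beta_-)$. The others contribute at most $C\chi_L$, by monotonicity in
$\beta$ and Eq.~(\ref{eq:chiL}). This proves Eq.~(\ref{eq:fisher}).

For Eq.~(\ref{eq:one}) there are two cases. Suppose first that for every $b>0$
there are arbitrarily large $r$ which satisfy the condition in
Eq.~(\ref{eq:main}) with $\ell=\lceil r^{1+b}\rceil$. At the corresponding
temperatures $\chi(\beta_-)\ge c\chi_r\ge cr$. Equations~(\ref{eq:fisher}) and
(\ref{eq:chiL}) then give $(1+\xi)\ln(2+\xi)\ge cr$, and both claims follow.

Otherwise $\pi(\lceil r^{1+b}\rceil)\ge c\pi(r)$ for some $b>0$ and all large $r$.
Iteration and Eq.~(\ref{eq:circ}) give $P(0\lr\partial\La_r)\ge(\ln r)^{-A}$ for
some $A>0$ and all large $r$. We now sum increments over scales, a device also
used in Ref.~\cite{SS}. Put $w_n=P^0_{2n}(0\lr\partial\La_n)$. Apply
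Eq.~(\ref{eq:free}) with $U=\{0\}$, $P'=P^0_{2n}$ and $R=n$, for
$n=2r,4r,\dots$. Since $P=P^0$, we obtain
\begin{equation}
P(0\lr\partial\La_r)\le w_r+w_{2r}+w_{4r}+\cdots.
\end{equation}
Hence $w_n\ge(\ln n)^{-A-2}$ for infinitely many $n$. For such $n$ choose $t$ with
$\ell=2n$. By Eq.~(\ref{eq:shift}),
$P^0_{\beta_-}(0\lr\partial\La_n)\ge e^{-6}w_n^2$. This probability is at most
$\chi(\beta_-)/n$, and also at most $8ne^{-n/\xi}$. Both claims follow again, and
Theorem~2 is proved.

We can now compare with the data of Ref.~\cite{KIM}, where $q=3$ and $J=1$. For
$J'=0.9$, $0.5$ and $0.25$ the reported exponents give $\gamma+\eta=1.70(1)$,
$1.83(4)$ and $2.11(1)$. The first two sums violate Eq.~(\ref{eq:ine}), so those
pairs cannot be the asymptotic exponents. The discrepancy cannot be attributed to
the choice of correlation length, since none enters Eq.~(\ref{eq:main}). The third
pair is compatible with our bounds.

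Equation~(\ref{eq:main}) also shows how a violation can appear at accessible
temperatures. For weak disorder $D$ is of order $|J-J'|$. Suppose that $\chi_L$
lies between two fixed multiples of $L^{26/15}$. Then $r$ can be taken
proportional to $\ell$, and $\chi(\beta_-)$ is at least a constant times
$(D/t)^{26/15}$. This overtakes the pure law $t^{-13/9}$ only when $t$ is of order
$D^6$ or smaller. The power $6=2/\alpha_p$ is that of the crossover predicted by
Harris.

In Suzuki's weak universality \cite{SUZ}, $\eta$ and $\delta$ stay fixed while
$\gamma$ and $\nu$ may vary. By Theorem~1 the first two exponents are not
independent in the random bond model. By Theorem~2, if $\eta$ remains $4/15$, then
$\gamma\ge26/15$ however weak the disorder, whereas $\gamma_p=13/9$. So $\eta$ and
$\gamma$ cannot both tend to their pure values as $J'\to J$. The bound leaves
little room for improvement. It is an equality for the Ising exponents
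$\gamma=7/4$ and $\eta=1/4$, which are expected to survive disorder. For $q=3$ it
confines $\gamma$ to the interval $[2-\eta,\nu(2-\eta)]$, which is short if $\nu$
is close to 1.

In summary, for every $q\ge1$ and every self-dual disorder we have proved
hyperscaling at the self-dual point and a power law lower bound on the
susceptibility along a sequence of temperatures. When $\eta>0$ we have also proved
$\gamma\ge2-\eta$. We have not proved that the exponents exist, that $\eta$ is
positive, or that they are independent of the strength of disorder. What is
settled is that the three-state model cannot leave its pure values of $\eta$ and
$\gamma$ continuously.

\end{document}
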